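# The S-Matrix of AdS/CFT and All of Its Multi-Local Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all multi-local symmetries of the $\mathfrak{su}(2|2)$ S-matrix of AdS/CFT. They are generated by the Yangian, one secret symmetry at each positive level and the kinematical symmetries, and we give a Poincaré–Birkhoff–Witt basis for them. It follows that on magnon states every non-trivial pointed extension of the Lie symmetry contains the Yangian, that only one of the three outer automorphisms lifts to level one, and that no boost is multi-local.

## 1 Introduction and Overview

Magnon scattering in planar AdS/CFT is governed by an S-matrix whose Lie symmetry is the centrally extended superalgebra $\mathfrak h=\mathfrak{psu}(2|2)\ltimes\mathbb R^3$ [1,2]. The same matrix underlies the one-dimensional Hubbard model [2,3]. Its list of symmetries has been enlarged several times. Beisert found a Yangian $\mathrm Y(\mathfrak h)$ [4]. A secret generator at level one without a partner at level zero followed [5,6], and Beisert and de Leeuw extracted secret generators at all higher levels from the monodromy matrix [7]. A boost which differentiates with respect to the momenta has also been proposed [8,9] and studied classically [10].

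Each of these works constructs symmetries. To our knowledge, none shows that the list ends. The number of independent charges was left open in [11], and the closure of the algebra of [7] has not been fully proved, see [12]. Furthermore, [4] asks whether the Yangian is unique and whether the $\mathfrak{sl}(2)$ automorphism of $\mathfrak h$ can be included at the Yangian level.

In this note we prove that the list is complete among multi-local operators. This class contains the action of every pointed Hopf algebra, in particular of algebras of Yangian or quantum affine type. In Sec. 2 we review the S-matrix and its known symmetries. In Sec. 3 we prove the main result, a basis for all symmetries. In Sec. 4 we answer the two questions of [4] on magnon states, and we exclude boosts. Our use of leading terms is modelled on the standard proof of the Poincaré–Birkhoff–Witt (PBW) theorem for Yangians, see [13], and our inductions use standard tools for pointed coalgebras [14,15].

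## 2 The S-Matrix and Its Known Symmetries

We first collect the representation and the S-matrix. We then define multi-local operators and list the known symmetries among them. All algebras are complex, and tensor products and commutators are graded.

**Fundamental Representation.** We use the conventions of [4] and set $\eta=i/g$. We assume $\eta\neq0,\pm4$, which covers all non-zero real couplings $g$. A magnon is labelled by a point $z=(x^+,x^-,U)$ of the irreducible curve
$$u=x^++\frac1{x^+}-\frac\eta2=x^-+\frac1{x^-}+\frac\eta2,\qquad U^2=\frac{x^+}{x^-}.\tag{2.1}$$
The module $\mathbb V$ has bosonic states $\phi^a$ and fermionic states $\psi^\alpha$, which are doublets of the two $\mathfrak{sl}(2)$'s generated by $\mathfrak R$ and $\mathfrak L$. We write $N$ for the projector onto the fermions. With $\varepsilon^{12}=\varepsilon_{12}=1$ the supercharges act as
$$\mathfrak Q^\alpha{}_a\phi^b=\delta^b_a\psi^\alpha,\quad
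\mathfrak Q^\alpha{}_a\psi^\beta=\frac{d}{x^-}\varepsilon^{\alpha\beta}\varepsilon_{ab}\phi^b,\quad
\mathfrak S^a{}_\alpha\phi^b=\frac1{x^+}\varepsilon^{ab}\varepsilon_{\alpha\beta}\psi^\beta,\quad
\mathfrak S^a{}_\alpha\psi^\beta=d\,\delta^\beta_\alpha\phi^a,\tag{2.2}$$
where $d=(x^+-x^-)/\eta$. This is the choice $\gamma=g^{-1/2}$, $\alpha=i$ in [4]. Other choices differ by rescalings of states and supercharges.

The coproduct is $\Delta\mathfrak J^A=\mathfrak J^A\otimes1+\mathcal U^{[A]}\otimes\mathfrak J^A$. Here $\mathcal U$ is the product of the $U$'s of all magnons, and $[\mathfrak Q]=1$, $[\mathfrak S]=-1$, $[\mathfrak R]=[\mathfrak L]=0$. For $\mathfrak Q=\mathfrak Q^1{}_1$ and $\mathfrak Q'=\mathfrak Q^2{}_2$ we have
$$\{\mathfrak Q,\mathfrak Q'\}=\mathfrak P=(\mathcal U^2-1)/\eta.\tag{2.3}$$

**Fundamental S-Matrix.** Write the S-matrix as $\Pi\mathcal R$ with $\Pi$ the graded permutation. Invariance under $\mathfrak h$ fixes $\mathcal R$ up to a factor, and $\mathcal R$ obeys the Yang–Baxter equation [1,2,16]. It is shown in Tab. 1. The coefficients follow from invariance under $\mathfrak Q^1{}_1$ and $\mathfrak S^2{}_2$ on the states $\phi^1\phi^1$, $\phi^1\psi^1$, $\phi^1\phi^2$ and $\psi^1\psi^2$.

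$$\begin{aligned}
\mathcal R\,\phi^a\phi^b&=r_1\phi^a\phi^b+r_2\phi^b\phi^a+r_3\varepsilon^{ab}\varepsilon_{\alpha\beta}\psi^\alpha\psi^\beta,&
\mathcal R\,\phi^a\psi^\beta&=r_7\phi^a\psi^\beta+r_8\psi^\beta\phi^a,\\
\mathcal R\,\psi^\alpha\psi^\beta&=r_4\psi^\alpha\psi^\beta-r_5\psi^\beta\psi^\alpha+r_6\varepsilon^{\alpha\beta}\varepsilon_{ab}\phi^a\phi^b,&
\mathcal R\,\psi^\alpha\phi^b&=r_9\psi^\alpha\phi^b+r_{10}\phi^b\psi^\alpha,
\end{aligned}$$
$$\begin{aligned}
r_1&=1-\frac{\eta\theta d_2}{x_1^+x_2^+x_2^-},&
r_2&=d_1\Big(w-\frac{\eta\theta}{x_1^+x_1^-x_2^-}\Big),&
r_3&=-\frac{\eta\theta U_2}{x_1^+x_2^+},\\
r_4&=\frac{U_2}{U_1}\Big(1-\frac{\eta\theta d_1}{x_1^+x_1^-x_2^+}\Big),&
r_5&=\frac{U_2d_2}{U_1}\Big(w+\frac{\eta\theta}{x_1^-x_2^+x_2^-}\Big),&
r_6&=-\frac{\eta\theta d_1d_2}{U_1x_1^-x_2^-},\\
r_7&=\frac{\theta}{U_1}\Big(1-\frac1{x_1^-x_2^-}\Big),&
r_8&=\frac{U_2d_2w}{U_1},&
r_9&=U_2,\quad r_{10}=d_1w.
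\end{aligned}$$

*Table 1: The matrix $\mathcal R(z_1,z_2)$. Here $\theta=1/(1-1/x_1^+x_2^+)$ and $w=\eta/(x_2^--x_1^-)=\eta(1-1/x_1^-x_2^-)/(u_2-u_1)$.*

We shall expand around the point of zero momentum where $x^\pm\approx u\to\infty$ and $U\to1$. In the local coordinate $s=1/u$, the functions $sx^\pm$, $d$ and $U=1+\eta s/2+\ldots$ are holomorphic and equal to one at $s=0$. Since $1/(u_2-u_1)=s_1s_2/(s_1-s_2)$, Tab. 1 gives
$$\mathcal R=U_2^N\otimes U_1^{-N}+\frac{\eta\,\kappa(s_1)\,\Pi}{u_2-u_1}+s_1s_2\,\mathcal R'(s_1,s_2),\tag{2.4}$$
with $\kappa=d\,(1-(x^-)^{-2})$ and $\mathcal R'$ holomorphic at the origin.

**Multi-Local Operators.** Let $\mathcal F$ be the field of meromorphic functions on any connected open subset of the curve. This subset need not be close to zero momentum. The field contains the rational functions $\mathcal F_0$ and the ring $\mathcal O=\mathbb C[x^\pm,1/x^\pm,U^{\pm1}]$. One-magnon operators form the algebra $E=\operatorname{End}(\mathbb V)\otimes\mathcal F$.

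An operator on states with any number of magnons is a sequence $X=(X_n)_{n\ge0}$ with $X_n\in E^{\otimes n}$. We call it *multi-local* if it is a finite sum of sequences
$$[\xi_0|F_1|\xi_1|\cdots|F_k|\xi_k]_n=\sum_{n_0+\dots+n_k=n-k}\xi_0^{\otimes n_0}\otimes F_1\otimes\xi_1^{\otimes n_1}\otimes\cdots\otimes F_k\otimes\xi_k^{\otimes n_k}.\tag{2.5}$$
The $F_i\in E$ are arbitrary, and the *braiding factors* $\xi_i\in E$ are even and invertible. We often write $\xi$ for $[\xi]$.

Multi-local operators are closed under products. Splitting the magnons into two consecutive groups defines a coproduct,
$$\Delta[\xi_0|\cdots|\xi_k]=\sum_{i=0}^k[\xi_0|\cdots|\xi_i]\otimes[\xi_i|\cdots|\xi_k],$$
with counit $\epsilon(X)=X_0$. The number $k$ gives a coalgebra filtration. The resulting bialgebra is therefore *pointed*: its simple subcoalgebras are spanned by the even group-like elements $[\xi]$.

A multi-local operator is a *symmetry* if
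$$\mathcal R_{k,k+1}X_n=\tau_k(X_n)\,\mathcal R_{k,k+1}\qquad\text{for all }1\le k<n,\tag{2.6}$$
where $\tau_k$ exchanges the spaces and momenta of magnons $k$ and $k+1$. Imposing (2.6) within each of two consecutive groups shows that the symmetries form a sub-bialgebra $\mathcal H$. Our aim is to determine it.

Conversely, suppose that a pointed Hopf superalgebra acts on $\mathbb V$ with matrix elements in $\mathcal F$. Each element lies in a finite-dimensional subcoalgebra, whose coaction can be made triangular with group-like elements on the diagonal. The iterated coproduct then has the form (2.5), and its braiding factors represent these group-like elements. Thus such a Hopf algebra always acts by multi-local operators.

**Pointed Coalgebras.** We use three standard results on a pointed coalgebra $\mathcal C$.

- **(C1)** The coradical filtration $\mathcal C_0\subset\mathcal C_1\subset\ldots$ exhausts $\mathcal C$, starts with the span of the group-like elements, and obeys $\Delta\mathcal C_p\subset\sum_i\mathcal C_i\otimes\mathcal C_{p-i}$. For $p\ge1$, $\mathcal C_p$ is spanned by elements with $\Delta X-X\otimes\zeta-\xi\otimes X\in\mathcal C_{p-1}\otimes\mathcal C_{p-1}$ for group-like $\xi,\zeta$ (Taft–Wilson, see [14, Ch. 5]).
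- **(C2)** Link two group-like elements if $\Delta X=X\otimes\zeta+\xi\otimes X$ has a solution outside $\mathbb C(\xi-\zeta)$. Then $\mathcal C$ is a direct sum of subcoalgebras whose sets of group-like elements are the connected components of this graph [15].
- **(C3)** A graded cocommutative pointed bialgebra with invertible group-like elements is the smash product of their group algebra and the enveloping algebra of its primitive elements [14,17].

We abbreviate
$$\Delta_\xi X=\Delta X-X\otimes1-\xi\otimes X.$$
Let $\mathcal A\subsetneq\mathcal A'$ be pointed bialgebras with the same group of group-like elements. Take the first $p$ with $\mathcal A'_p\not\subset\mathcal A$ in (C1) and multiply by $\zeta^{-1}$. This yields a *minimal extension*: an element $X\in\mathcal A'\setminus\mathcal A$ of definite parity with $\Delta_\xi X\in\mathcal A\otimes\mathcal A$.

**Known Symmetries.** Scattering preserves the set of momenta. Hence the additive charges $[1|f|1]$ and the multiplicative charges $[f]$ are symmetries for all non-zero $f\in\mathcal F$. So are the rotations $[h]$ with $h\in\mathrm{SL}(2)\times\mathrm{SL}(2)$. These generate the algebra $\mathcal K$ of *kinematical symmetries*.

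Let $\mathfrak J^A$ now run over a Cartan–Weyl basis of the fourteen generators $\mathfrak R,\mathfrak L,\mathfrak Q,\mathfrak S$. The result of [4] is that there are symmetries $\widehat{\mathfrak J}^A$ acting on one magnon as $igu\,\mathfrak J^A$. For these, $\Delta_{\mathcal U^{[A]}}\widehat{\mathfrak J}^A$ is bilinear in the generators of $\mathfrak h$, up to powers of $\mathcal U$. Each $\mathfrak J^A$ is proportional to a single commutator $[\mathfrak J^B,\mathfrak J^C]$. We fix one such commutator and define
$$\mathfrak J^A_0=\mathfrak J^A,\qquad\mathfrak J^A_1=\widehat{\mathfrak J}^A,\qquad\mathfrak J^A_{r+1}=[\widehat{\mathfrak J}^B,\mathfrak J^C_r]\quad(r\ge1).$$

Following [7], we obtain the secret symmetries by expanding the monodromy matrix in an auxiliary magnon,
$$\mathcal R_{0n}\cdots\mathcal R_{01}=\sum_{r\ge0}s_0^r\,T^{(r)}_n,\qquad
\mathfrak B_r=T^{(r+1)}_{11}+T^{(r+1)}_{22}\quad(r\ge1).\tag{2.7}$$
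The indices $1,2$ denote the bosonic auxiliary states. At $s_0=0$ we have $\mathcal R_{0k}=U_k^N\otimes1$. The entries of $T^{(r)}$ are therefore multi-local, with powers of $U$ as braiding factors. Their coefficients lie in $\mathcal O$ by Tab. 1, and they are symmetries by the Yang–Baxter equation.

## 3 Completeness of the Extended Yangian

Fix an order on the generators $\mathfrak J^A_r$ $(r\ge0)$ and $\mathfrak B_r$ $(r\ge1)$. Let $J^\mu$ run over the ordered monomials in which each odd generator occurs at most once, including $J^\varnothing=1$.

**Theorem 1.** *Every multi-local symmetry of the S-matrix has a unique expansion as a finite sum*
$$X=\sum_\mu c_\mu J^\mu,\qquad c_\mu\in\mathcal K.\tag{3.1}$$

The proof occupies this section. We first determine the braiding factors. We then find the possible leading terms at small momentum. Finally, we show that subtracting leading terms produces a finite expansion.

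**Expansion at Small Momentum.** The theorem involves finitely many functions at a time, so we may replace $\mathcal F$ by a finitely generated extension of $\mathcal F_0$. After clearing the denominators of $\mathcal R$, condition (2.6) is an algebraic identity in $E^{\otimes n}$. We may thus replace $\mathcal F$ by any isomorphic extension of $\mathcal F_0$.

The convergent Puiseux series in $1/u$ form an algebraically closed field of infinite transcendence degree over $\mathcal F_0$. Hence we can assume that $\mathcal F$ consists of convergent Laurent series in $u^{-1/m}$. We take $m$ minimal. The completion of $\mathcal F$ is then all of $\mathbb C((u^{-1/m}))$, because every intermediate field over $\mathbb C((1/u))$ has this form for a divisor of $m$. In particular, every power $u^e$ with $e\in\mathbb Z/m$ occurs as a leading term.

By *degree* we mean the highest total power of the $u_k$. From (2.4) we have $\mathcal R=1+\mathbf r+\ldots$ with
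$$\mathbf r=\frac{\eta\,\Pi}{u_2-u_1}+\frac\eta2\Big(\frac{N\otimes1}{u_2}-\frac{1\otimes N}{u_1}\Big).\tag{3.2}$$
This term is homogeneous of degree $-1$, and the omitted terms have lower degree.

**Braiding Factors.** Let $[\xi]$ be a symmetry, with bosonic and fermionic blocks $\xi_B$ and $\xi_F$. Since $r_2\neq0$, the operator $\xi_B(z_1)\otimes\xi_B(z_2)$ commutes with $\Pi$. Thus $\xi_B=f_Bh_B$ with a function $f_B$ and a constant $h_B\in\mathrm{SL}(2)$. In the same way, $r_5\ne0$ gives $\xi_F=f_Fh_F$. Finally, $r_3\ne0$ requires $f_B(z_1)f_B(z_2)=f_F(z_1)f_F(z_2)$, so $f_F=\pm f_B$. The group $G$ of group-like symmetries is therefore generated by multiplicative charges and rotations.

Let $G^\circ$ be the central subgroup of functions $f$ with $\deg(f-1)<0$. Suppose that $\Delta_\xi X=0$ with $\xi\notin G^\circ$. Then $X=[\xi|F|1]$ with $F=X_1$, and $\deg(1-\xi)=\max(0,\deg\xi)$. By (2.6) for two magnons and (3.2),
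$$\deg\big(F\otimes(1-\xi)-(1-\xi)\otimes F\big)\le\deg F+\deg(1-\xi)-1.$$
If $F\neq0$, its leading term is thus proportional to that of $1-\xi$. Subtracting a multiple of the trivial solution $1-[\xi]$ lowers the degree of $F$. The same argument applies to the difference, which must therefore vanish.

Consequently, links exist only within cosets of $G^\circ$, and (C2) gives
$$\mathcal H=\bigoplus_{\xi\in G/G^\circ}\xi\,\mathcal H^\circ.\tag{3.3}$$
Here $\mathcal H^\circ$ consists of the symmetries that can be written with all braiding factors in $G^\circ$. Let $\mathcal Z\subset\mathcal H^\circ$ be the central sub-bialgebra of those proportional to the unit matrix. It is cocommutative, so by (C3) it is generated by $G^\circ$ and the additive charges. It remains to show that the $J^\mu$ form a basis of $\mathcal H^\circ$ over $\mathcal Z$.

**Leading Terms.** For $X\in\mathcal H^\circ$ the degree of $X_n$ is bounded uniformly in $n$. We call the maximum $\deg X$, and we call the part of $X$ with this degree its *symbol* $\sigma(X)$. For a subspace $\mathcal A$ we write $\operatorname{gr}\mathcal A$ for the span of its symbols.

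Every finite-dimensional space of such operators has a basis with independent symbols, and such a basis extends from a subspace to a larger space. In these bases, degrees and symbols of tensors are computed term by term. For example, $\operatorname{gr}(\mathcal A\otimes\mathcal A')=\operatorname{gr}\mathcal A\otimes\operatorname{gr}\mathcal A'$.

Expanding the braiding factors shows that $\sigma(X)$ is a finite sum of terms $[1|f_1|1|\cdots|f_k|1]$ with
$$f_i\in\mathfrak l=\mathfrak{gl}(2|2)[u^{1/m},u^{-1/m}].$$
By (2.6) and (3.2), the symbol is invariant under permutations of the magnons.

The invariant sums of this kind form the enveloping algebra $\mathrm U(\mathfrak l)$, where $f\in\mathfrak l$ acts as $[1|f|1]$. Indeed, the $k$-fold term of a product of $k$ such operators is their graded symmetrisation, so this follows from the PBW theorem by induction on $k$. Now $\operatorname{gr}\mathcal H^\circ$ is a sub-bialgebra of $\mathrm U(\mathfrak l)$. By (C3) it equals $\mathrm U(\mathfrak g')$ for a subalgebra $\mathfrak g'\subset\mathfrak l$ which is graded by degree.

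The known symmetries have the following symbols.

- The algebra $\mathcal Z$ gives $\mathrm U(\mathfrak z)$, where $\mathfrak z\subset\mathfrak l$ consists of the scalar matrices.
- By (2.2), the $\sigma(\mathfrak J^A)$ and the unit matrix span $\mathfrak{sl}(2|2)$. Moreover, $\sigma(\mathfrak J^A_r)$ is a non-zero multiple of $u^r\sigma(\mathfrak J^A)$.
- By (2.4), the coefficient of $s_0^r$ in $\mathcal R_{0k}$ has degree at most $r-1$ for $r\ge1$. For $r\ge2$ its leading term is $-\eta u_k^{r-1}\Pi$. Hence $\deg T^{(r)}\le r-1$ and $\sigma(\mathfrak B_r)=-\eta u^r(1-N)$.

The symbols of our generators thus form a basis of a complement of $\mathfrak z$ in
$$\mathfrak g=\mathfrak z+\mathfrak{sl}(2|2)+u\,\mathfrak{gl}(2|2)[u]\subset\mathfrak g'.\tag{3.4}$$
The next two paragraphs show that $\mathfrak g'=\mathfrak g$.

**Absence of Negative Levels.** Let $X$ have the symbol $ju^e$ with $j\in\mathfrak{gl}(2|2)$. By (2.6), the opposite coproduct $\Delta^{\rm op}X$ arises from $\Delta X$ by conjugation with one $\mathcal R$ for each pair of magnons from the two groups. Therefore $\Delta^{\rm op}X-\Delta X$ has degree at most $e-1$. By (3.2), its part of degree $e-1$ is the cobracket
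$$\delta(ju^e)=\eta\,[\Pi,j\otimes1]\,\frac{u_1^e-u_2^e}{u_2-u_1}+\frac\eta2\Big(\frac{u_1^e}{u_2}[N,j]\otimes1-\frac{u_2^e}{u_1}1\otimes[N,j]\Big),\tag{3.5}$$
summed over these pairs. We need the following property:

$$\text{if }[\Pi,j\otimes1]\in1\otimes\mathfrak{gl}(2|2)+\mathfrak{gl}(2|2)\otimes1,\text{ then }j\text{ is scalar.}\tag{3.6}$$

To see this, contract with $a\otimes b$ for $a,b\in\mathfrak{sl}(2|2)$ using the supertrace. The result is $\pm\operatorname{str}(j[a,b])$. These commutators span $\mathfrak{sl}(2|2)$, whose orthogonal complement consists of the scalars.

The expression (3.5) must be a finite sum of monomials. If $j$ is not scalar, then $u_1-u_2$ divides $u_1^e-u_2^e$, so $e$ is an integer.

Next we show by induction on the coradical filtration that $j$ is scalar if $X\in\mathcal H^\circ_p$ and $e<0$. For $p=0$ the operator $X$ is itself scalar. For $p\ge1$, (C1) gives
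$$\delta(ju^e)\in\operatorname{gr}\mathcal H^\circ_{p-1}\otimes\mathrm U(\mathfrak l)+\mathrm U(\mathfrak l)\otimes\operatorname{gr}\mathcal H^\circ_{p-1}.$$
For a negative integer $e$, all powers of $u_1$ and $u_2$ in (3.5) are negative. Thus $\delta(ju^e)\in\mathfrak l_-\otimes\mathfrak l_-$, where $\mathfrak l_-$ is the part of $\mathfrak l$ of negative degree. By induction, $\mathfrak l_-\cap\operatorname{gr}\mathcal H^\circ_{p-1}\subset\mathfrak z$. Hence $\delta(ju^e)\in\mathfrak z\otimes\mathfrak l+\mathfrak l\otimes\mathfrak z$, and $j$ is scalar by (3.6).

We conclude that $\mathfrak g'$ is either $\mathfrak g$ or $\mathfrak g+\mathbb CN$.

**Absence of the Hypercharge.** It is well known that $[1|N|1]$ is not a symmetry. We must also exclude all corrections to it of lower degree. Suppose that an even symmetry $X$ has the symbol $N$.

For this argument, enlarge $\mathcal F$ to all convergent Laurent series in $u^{-1/m}$. The preceding paragraph still applies, so $\mathfrak g'=\mathfrak g+\mathbb CN$. Averaging over the monodromy $u^{1/m}\to e^{2\pi i/m}u^{1/m}$ removes all components of $X$ with non-integer degree. Then
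$$[X,\mathfrak Q]=\mathfrak Q+Y,\qquad[X,\mathfrak Q']=\mathfrak Q'+Y',$$
where $Y,Y'$ are symmetries of degree at most $-1$. Since $\mathfrak P$ is central, (2.3) implies
$$0=[X,\mathfrak P]=2\mathfrak P+\{Y,\mathfrak Q'\}+\{\mathfrak Q,Y'\}.$$
The part of degree $-1$ is an identity in $\mathrm U(\mathfrak g')$, and $\sigma(\mathfrak P)=u^{-1}\in\mathfrak z$. The coefficient of $u^{-1}$ vanishes on all commutators in $\mathfrak g'$, so it defines a character of $\mathrm U(\mathfrak g')$. Applying this character gives $2=0$. We have therefore proved
$$\operatorname{gr}\mathcal H^\circ=\mathrm U(\mathfrak g).\tag{3.7}$$

**Weights.** Degrees are unbounded from below, so (3.7) alone would only give infinite expansions. To control them we introduce a second filtration, starting from $\mathcal W_0=\mathcal Z$. We say that $X\in\mathcal H^\circ$ *has weight* $k\ge1$ if, for some $\xi\in G^\circ$,
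$$\deg X\le k-1,\qquad\Delta_\xi X\in\sum_{0<i<k}\mathcal W_i\otimes\mathcal W_{k-i}.\tag{3.8}$$
The $\mathcal Z$-module generated by $\mathcal W_{k-1}$ and these operators is $\mathcal W_k$.

If $X$ and $Y$ have weights $k$ and $l$, then $XY$ has weight $k+l$ and $[X,Y]$ has weight $k+l-1$. The degree bounds are clear. The conditions on the coproduct follow by induction on $k+l$: multiply out $\Delta X$ and $\Delta Y$, and for the commutator use
$$[a\otimes b,a'\otimes b']=\pm[a,a']\otimes bb'\pm a'a\otimes[b,b'].$$

The generators of $\mathfrak h$ have weight one and the $\widehat{\mathfrak J}^A$ have weight two. Thus $\mathfrak J^A_r$ has weight $r+1$. The monodromy matrix obeys $\Delta T_{ij}=\sum_k\pm T_{kj}\otimes T_{ik}$ and $T^{(0)}=\mathcal U^N$. By induction, $\mathcal U^{-N_{ii}}T^{(r)}_{ij}$ has weight $r$, so $\mathfrak B_r$ has weight $r+1$. For $\mu\ne\varnothing$, the monomial $J^\mu$ has weight $|\mu|$, the sum of the weights of its factors.

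The union of the $\mathcal W_k$ is a sub-bialgebra, and it is all of $\mathcal H^\circ$. Otherwise there would be a minimal extension $X$, with $\Delta_\xi X\in\mathcal W_k\otimes\mathcal W_k$ for some $k>\deg X$. But then $X$ has weight $2k$.

**Basis.** Let $\mathcal P_k\subset\mathcal W_k$ be the $\mathcal Z$-span of the $J^\mu$ with $|\mu|\le k$. The symbols $\sigma(J^\mu)$ form a basis of $\mathrm U(\mathfrak g)$ over $\mathrm U(\mathfrak z)$. Hence the $J^\mu$ are independent over $\mathcal Z$, and
$$\deg\sum_\mu c_\mu J^\mu=\max_\mu\,(\deg c_\mu+\deg J^\mu).\tag{3.9}$$
The analogous statement holds for tensor products. It remains to prove $\mathcal W_k=\mathcal P_k$, which we do by induction on $k$.

Let $X$ have weight $k$. By the induction hypothesis,
$$\deg X<k,\qquad\Delta_\xi X\in\sum_{i=0}^k\mathcal P_i\otimes\mathcal P_{k-i}.\tag{3.10}$$
The second condition also holds for every element of $\mathcal P_k$.

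Expand $\sigma(X)$ in the PBW basis of $\mathrm U(\mathfrak g)$, giving weight zero to $\mathfrak z$. The coproduct splits a monomial in all possible ways. It preserves the total weight, and different monomials produce different terms. By (3.10), a monomial of weight greater than $k$ in $\sigma(X)$ must therefore be a single generator. Such a generator has degree at least $k$, which is excluded.

Thus $\sigma(X)$ is the symbol of an element of $\mathcal P_k$. Subtracting this element lowers the degree and preserves (3.10). Iterating and using (3.9), we find
$$X=\sum_{|\mu|\le k}c_\mu J^\mu.$$
The sum is finite, but so far each $c_\mu$ is only a formal series of elements of $\mathcal Z$ whose degrees tend to $-\infty$.

The coproduct shows that these series belong to $\mathcal Z$. Choose $\mu$ of maximal weight with $c_\mu\neq0$. If $\mu=\varnothing$, then $X$ is scalar and we are done. Otherwise define a functional on $\mathcal P_k$ by
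$$\lambda_\mu\Big(\sum_\nu b_\nu J^\nu\Big)=\epsilon(b_\mu).$$
By (3.9) it vanishes on elements of negative degree. Extend it to $\mathcal H^\circ$ so that it keeps this property. Then the map
$$D_\mu=(\lambda_\mu\otimes\mathrm{id})\Delta:\ \mathcal H^\circ\to\mathcal H^\circ$$
does not raise degrees, and it can be applied to the series term by term.

On $\mathcal P_k$ this map is $\mathcal Z$-linear. For $|\nu|\le|\mu|$, condition (3.8) and the induction hypothesis give $D_\mu J^\nu=\delta_{\mu\nu}$. Hence
$$c_\mu=D_\mu X.\tag{3.11}$$
So $c_\mu$ is a scalar element of $\mathcal H^\circ$, that is, $c_\mu\in\mathcal Z$. We subtract $c_\mu J^\mu$ and repeat. After finitely many steps we obtain $X\in\mathcal P_k$. Together with (3.3), this proves Theorem 1. ∎

## 4 Automorphisms, Uniqueness and Boosts

We now draw consequences from Theorem 1. The first two rest on a description of level one.

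**Level One.** Let $\mathcal A=\mathcal Z\,\mathrm U(\mathfrak h)$ be the $\mathcal Z$-span of the monomials in level-zero generators.

**Lemma.** *If $X\in\mathcal H^\circ$ and $\Delta_\xi X\in\mathcal A\otimes\mathcal A$, then up to an element of $\mathcal A$ the operator $X$ is a linear combination of the $\widehat{\mathfrak J}^A$ and $\mathfrak B_1$ with constant coefficients.*

*Proof.* Remove from (3.1) the terms in $\mathcal A$, and assume that the remainder $X$ is non-zero. Every monomial in $\sigma(X)$ contains a generator of positive level, while $\Delta_1\sigma(X)$ contains none. Hence $\sigma(X)=ju^e$ with $e\ge1$ and $j$ not scalar.

Suppose that $e\geq2$. By (3.5) and (3.6), $\delta(ju^e)$ then contains a product of non-central generators of levels $e-1$ and $0$. This is impossible because
$$\Delta^{\rm op}X-\Delta X\in\mathcal A\otimes\mathcal A+\mathcal H^\circ\otimes\mathcal Z+\mathcal Z\otimes\mathcal H^\circ.$$
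Thus $\deg X=1$.

Let $\mu$ have maximal weight in $X$. We may define $\lambda_\mu$ by the same formula on all of $\mathcal H^\circ$, and it vanishes on $\mathcal A$. By (3.11), $c_\mu=\lambda_\mu(X)$ is a constant. The term $c_\mu J^\mu$ has degree at least one and so contributes to $\sigma(X)$. Hence $J^\mu$ is a level-one generator and $|\mu|=2$. All monomials outside $\mathcal A$ of weight at most two are such generators, and the same argument applies to each of them. ∎

**Automorphisms.** Modulo $\mathcal A$, the level-one symmetries in the sense of the lemma span a space of dimension fifteen. The symbol identifies it with $\mathfrak{pgl}(2|2)=\mathfrak{gl}(2|2)/\mathbb C$. This space contains exactly one singlet of $\mathrm{SL}(2)\times\mathrm{SL}(2)$, namely $\mathfrak B_1$.

The $\mathfrak{sl}(2)$ automorphism of $\mathfrak h$ consists of three singlets. It therefore cannot be included at level one: only the direction of the secret symmetry survives. Nor can a symmetry implement it at level zero, because the central charges are scalars and commute with all of $\mathcal H$.

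**Uniqueness.** The Yangian is unique in the following sense.

**Theorem 2.** *Let $H$ be a pointed Hopf superalgebra containing $\mathrm U(\mathfrak h)$ with its braided coproduct. Suppose that the fundamental representation extends to $H$ with matrix elements in $\mathcal F$. Suppose also that $\mathbb V(z_1)\otimes\mathbb V(z_2)$ and $\mathbb V(z_2)\otimes\mathbb V(z_1)$ are isomorphic $H$-modules for generic $z_1,z_2$. Then the algebra $\mathcal H'$ generated by $\mathcal K$ and the action of $H$ satisfies*
$$\mathcal H'=\mathcal K\,\mathrm U(\mathfrak h)\qquad\text{or}\qquad\mathcal K\,\mathrm Y(\mathfrak h)\subset\mathcal H'\subset\mathcal H.$$

*Proof.* The isomorphism commutes with $\mathfrak h$, so it is proportional to the S-matrix. Thus $H$ acts by multi-local symmetries, and $\mathcal H'$ is a sub-bialgebra of $\mathcal H$ containing $G$.

Suppose that $\mathcal H'\neq\mathcal K\,\mathrm U(\mathfrak h)$. Pass to a finitely generated field over which this remains true. By (3.3), $\mathcal H'\cap\mathcal H^\circ$ is strictly larger than $\mathcal A$. A minimal extension and the lemma give a non-zero combination of level-one generators in $\mathcal H'$.

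The combinations which lie in $\mathcal H'$ form a subspace of $\mathfrak{pgl}(2|2)$, and this subspace is stable under $\mathfrak{sl}(2|2)$. Indeed, the commutator of a level-zero and a level-one generator has weight two. By the lemma it is again such a combination modulo $\mathcal A$, and its coefficients can be read off from the symbol. Every non-zero submodule of $\mathfrak{pgl}(2|2)$ contains $\mathfrak{psl}(2|2)$. Hence $\mathcal H'$ contains all $\widehat{\mathfrak J}^A$. The central Yangian generators already lie in $\mathcal K$. ∎

**Boosts.** Finally, we admit derivatives with respect to the momenta. Here $\mathcal F$ is again the full field of meromorphic functions on the chosen open set. The overall factor of the S-matrix now enters (2.6), so we leave it arbitrary.

**Theorem 3.** *Allow the $F_i$ in (2.5) to be differential operators in $u$ with coefficients in $E$. Replace $\mathcal R$ in (2.6) by $\mathcal S=S^0\mathcal R$, where $S^0$ is any non-zero meromorphic function. Then every symmetry still belongs to $\mathcal H$.*

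*Proof.* The enlarged symmetries form a pointed bialgebra with the same group $G$. If it exceeds $\mathcal H$, there is a minimal extension $X$ with $\Delta_\xi X\in\mathcal H\otimes\mathcal H$. By induction on the number of magnons, $X-[\xi|X_1|1]$ contains no derivatives. Hence $X_1=F\partial_u^l+F'\partial_u^{l-1}+\ldots$ with $l\ge1$ and $F\ne0$.

Consider (2.6) for two magnons. The coefficient of $\partial_1^l$ reads
$$\mathcal R(F\otimes1)=(F\otimes\xi)\mathcal R.$$
The residue of $\mathcal R$ at $z_1=z_2$ is proportional to $\Pi$, so $1\otimes F=F\otimes\xi$ there. Thus $F=f$ is scalar and $\xi=1$.

The states $\phi^1\phi^1$ and $\psi^1\psi^1$ are left and right eigenvectors of $\mathcal S$. The ratio of their eigenvalues is independent of $S^0$,
$$\rho=\frac{r_1+r_2}{r_4-r_5}=\frac{U_1}{U_2}\,\frac{x_2^+-x_1^-}{x_2^--x_1^+}.$$
If $l\ge2$, the coefficient of $\partial_1^{l-1}$ gives $lf_1\partial_1\mathcal S=[\mathcal S,F'\otimes1]$. The diagonal elements on the two states imply $\partial_1\rho=0$, which is false. Hence $l=1$.

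The terms without derivatives now give $(f_1\partial_1+f_2\partial_2)\mathcal S=\mathcal S\omega-\omega'\mathcal S$ with $\omega,\omega'\in E\otimes E$. Therefore
$$(f_1\partial_1+f_2\partial_2)\log\rho\in\mathcal F\otimes\mathcal F.\tag{4.1}$$
The derivatives of $\log\rho$ are rational, so this is an algebraic relation among finitely many functions. We may embed them into Puiseux series as in Sec. 3. A finite sum of factorised functions has no pole along $u_2=u_1+\eta$, where $x_2^-=x_1^+$. The residue of (4.1) there must vanish, so $f(u+\eta)=f(u)$. A periodic Puiseux series is constant, and we normalise $f=1$.

It remains to exclude the constant vector field. For $Y\in\mathcal H$, the commutator $[X,Y]$ is a symmetry without derivatives, so it lies in $\mathcal H$. Commuting $X$ with (2.3) gives
$$\eta^{-1}\,\mathcal U^2\,[1|v|1]=\{[X,\mathfrak Q],\mathfrak Q'\}+\{\mathfrak Q,[X,\mathfrak Q']\},\qquad
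v=\frac{x^+}{(x^+)^2-1}-\frac{x^-}{(x^-)^2-1},\tag{4.2}$$
where $v=\partial_u\log U^2$. At $x^+=1$ we have $x^-\neq\pm1$ because $\eta\ne0,4$. Thus $v$ has a pole there, and $v\notin\mathcal O$. Choose a linear functional $\ell$ on $\mathcal F$ with $\ell(\mathcal O)=0$ and $\ell(v)=1$.

By (C3), the rules $\chi(G)=1$ and $\chi([1|f|1])=\ell(f)$ define a character of $\mathcal K$. Using Theorem 1, we extend it to $\mathcal H$ by
$$\chi\Big(\sum_\mu c_\mu J^\mu\Big)=\chi(c_\varnothing).$$

We claim that $\chi$ is multiplicative. Call a symmetry *regular* if it can be written with coefficients in $\mathcal O$ and with powers of $U$ as braiding factors. Regular symmetries form a sub-bialgebra which contains the $J^\mu$ and is stable under conjugation by $G$. Their coefficients $c_\mu$ are regular, because they are obtained successively from (3.11). By (C3), a regular scalar symmetry is a polynomial in $\mathcal U^{\pm1}$ and in additive charges with $f\in\mathcal O$. Hence $\chi$ agrees with the counit on all regular symmetries. The claim follows, since $\chi(cY)=\chi(c)\chi(Y)$ for $c\in\mathcal K$, and $\mathcal K$ is generated by $G$ and central elements.

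Now $\chi(\mathfrak Q)=\chi(\mathfrak Q')=0$. Applying $\chi$ to (4.2) gives $\eta^{-1}=0$, a contradiction. ∎

This does not conflict with the two-particle boost of [9]. Its coproduct has coefficients which do not factorise and which are singular at coinciding momenta. Theorem 3 shows that no other choice of coproduct or dressing factor makes a boost multi-local. The obstruction in (4.2) sits at the branch points of the curve, where the classical derivation of [10] is also singular.

## 5 Conclusions and Outlook

We have determined the full algebra of multi-local symmetries of the fundamental $\mathfrak{su}(2|2)$ S-matrix. Over the kinematical symmetries it has a PBW basis, with fourteen generators at level zero and fifteen at each positive level. In particular, the Yangian of [4] and the secret symmetries of [5–7] close into an algebra, and no further hidden generator of this kind exists. Every pointed Hopf symmetry acts through this algebra. If it goes beyond $\mathfrak h$ and the kinematical symmetries, then together with the latter it generates the whole Yangian.

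The results concern the action on any number of fundamental magnons. They do not say whether a given abstract presentation of the Yangian acts faithfully there. The class (2.5) also leaves out operators with non-factorising kernels, discrete maps of the momenta such as crossing, and the monodromy matrix at a generic auxiliary momentum.

Several extensions suggest themselves. One is the tensor square of the S-matrix, which describes the full world sheet theory. Another is the scattering of bound states. It would also be interesting to treat the quantum-deformed Hubbard chain, where the expansion around a single point of zero momentum has to be replaced.

## References

[1] N. Beisert, *The su(2|2) dynamic S-matrix*, hep-th/0511082.

[2] N. Beisert, *The analytic Bethe ansatz for a chain with centrally extended su(2|2) symmetry*, nlin/0610017.

[3] B. S. Shastry, *Exact integrability of the one-dimensional Hubbard model*, Phys. Rev. Lett. 56 (1986) 2453.

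[4] N. Beisert, *The S-matrix of AdS/CFT and Yangian symmetry*, arXiv:0704.0400.

[5] T. Matsumoto, S. Moriyama and A. Torrielli, *A secret symmetry of the AdS/CFT S-matrix*, arXiv:0708.1285.

[6] N. Beisert and F. Spill, *The classical r-matrix of AdS/CFT and its Lie bialgebra structure*, arXiv:0708.1762.

[7] N. Beisert and M. de Leeuw, *The RTT-realization for the deformed gl(2|2) Yangian*, arXiv:1401.7691.

[8] C. Gómez and R. Hernández, *Quantum deformed magnon kinematics*, hep-th/0701200; C. A. S. Young, *q-Deformed supersymmetry and dynamic magnon representations*, arXiv:0704.2069.

[9] R. Borsato and A. Torrielli, *q-Poincaré supersymmetry in AdS₅/CFT₄*, arXiv:1706.10265.

[10] N. Beisert, E. Im and H. Malcha, *Multi-point affine bialgebras for AdS/CFT integrability*, arXiv:2610.07170.

[11] M. de Leeuw, T. Matsumoto, S. Moriyama, V. Regelskis and A. Torrielli, *Secret symmetries in AdS/CFT*, arXiv:1204.2366.

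[12] T. Matsumoto, *Drinfeld realization of the centrally extended psl(2|2) Yangian algebra with the manifest coproducts*, arXiv:2208.11889.

[13] L. Gow, *Gauss decomposition of the Yangian Y(gl(m|n))*, math/0605219.

[14] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS Regional Conference Series 82, AMS (1993).

[15] S. Montgomery, *Indecomposable coalgebras, simple comodules, and pointed Hopf algebras*, Proc. Amer. Math. Soc. 123 (1995) 2343.

[16] G. Arutyunov, S. Frolov and M. Zamaklar, *The Zamolodchikov–Faddeev algebra for AdS₅×S⁵ superstring*, hep-th/0612229.

[17] B. Kostant, *Graded manifolds, graded Lie theory, and prequantization*, Lecture Notes in Math. 570, Springer (1977) 177.
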